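\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\unb}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\HS}{\mathrm{H_0S}}
\newcommand{\Uc}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\begin{center}
\Large A necessary and sufficient condition for the holomorphic continuation\\
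of families of twisted multivariable zeta series,\\
and their values at negative integers
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\part*{Introduction}

Let $Q,P_1,\dots,P_T\in\R[X_1,\dots,X_N]$, and let $\mu=(\mu_1,\dots,\mu_N)$ be a point of the unit torus. This paper is about the series
$$\sum_{m_1,\dots,m_N\ge1}\frac{\mu_1^{m_1}\cdots\mu_N^{m_N}\,Q(m)}{P_1(m)^{s_1}\cdots P_T(m)^{s_T}}$$
and its Hurwitz variants, in which the polynomials are evaluated at $m+a$ with $a\in[0,1]^N$. Our only standing assumption is
\begin{equation}\tag{\#}\label{std}
P_t>0\text{ on }[1,+\infty)^N\text{ for all }t,\qquad P_1\cdots P_T\to+\infty\text{ at infinity in }[1,+\infty)^N.
\end{equation}

The continuation of such series goes back to Mellin and Mahler. Suppose that no $\mu_n$ equals $1$. For one polynomial with positive coefficients, the series is then entire, and its values at negative integers were computed by Cassou-Nogu\`es \cite{CN} and by Chen and Eie \cite{CE}. De Crisenoy \cite{dC} proved the continuation to $\C^T$, and a closed formula at the points of $(-\N)^T$, under a hypothesis called HDF. He also showed that poles can occur under the weaker hypothesis $\HS$ of Essouabri \cite{Es}. Later, de Crisenoy and Essouabri \cite{dCE} gave a shorter proof for hypoelliptic polynomials. Essouabri, Matsumoto and Rutard \cite{EM,EMR} applied the theorem to partially twisted series and added a growth estimate. To our knowledge, HDF has remained the weakest hypothesis under which the theorem is known.

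We prove the following results.
\begin{itemize}
\item We find the exact hypothesis, called HD, under which the series has an entire continuation depending continuously on the twist and on the shift (Theorem \ref{t1}). It is strictly weaker than HDF and does not imply $\HS$. For arbitrary polynomials satisfying \eqref{std}, we determine the largest open set of twists over which such a continuation exists (Theorem \ref{t2}).
\item Under $\HS$ alone, the series is entire for all twists outside an explicit set of Hausdorff dimension at most $N-1$ (Theorem \ref{t3}). This bound is sharp.
\item De Crisenoy's formula holds at any twist where the family of shifted series is entire, with no further hypothesis on the polynomials (Theorem \ref{t4}). In particular it holds in all the cases above.
\item If one drops the parameters and asks only whether the unshifted series is entire for each twist, the question is undecidable (Theorem \ref{t5}). So that version of the problem has no criterion of the same kind.
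\end{itemize}
We do not obtain a criterion at the individual twists left out by Theorems \ref{t2} and \ref{t3}. Examples \ref{excont} and \ref{exdim} show that both behaviours occur there.

Several tools come from earlier work. Translating the summation index is the starting point of \cite{dCE}; our new ingredient is a partition of boxes into lines whose direction changes from point to point. The contour integral used for Theorem \ref{t3} is that of \cite{Es,dC}. Localizations at infinity, and their link with the singularities of Fourier transforms, are due to H\"ormander \cite[\S10.2]{Ho}, and Lemma \ref{gab} is a case of a theorem of Gabrielov \cite{Ga}. Studying special values as polynomials in the shift is an idea of Friedman and Pereira \cite{FP}.

\part*{Plan}

\noindent Statements of the main results.\\
Some remarks.\\
Lemmas on polynomials in several variables.\\
Holomorphic continuation under $\HD(V)$.\\
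Necessity of $\HD(V)$.\\
Proof of Theorems \ref{t1} and \ref{t2}.\\
Integral representation and proof of Theorem \ref{t3}.\\
Values at the points of $(-\N)^T$.\\
Proof of Theorem \ref{t5}.

\part*{Statements of the main results}

\noindent{\bf Convention}: $P_1,\dots,P_T$ are fixed and satisfy \eqref{std}.

\begin{notation}
We write $\T=\{z\in\C:|z|=1\}$, $J=[1,+\infty)$, $\N^*=\N\setminus\{0\}$ and $e(z)=\exp(2i\pi z)$. Standard basis vectors are denoted by $\eb_n$, the Euclidean norm by $|x|$, and the derivative along $v$ by $\p_v$. For a polynomial $p$, $\|p\|$ is the sum of the moduli of its coefficients. We put
$$P=P_1\cdots P_T,\qquad \Pi=X_1\cdots X_N\,P,\qquad d=\deg\Pi,\qquad F_s=Q\prod_{t=1}^TP_t^{-s_t}.$$
\end{notation}

\begin{defi}
For $\mu\in\T^N$ and $a\in[0,1]^N$ we set
$$Z_a(Q,\mu,s)=\sum_{m\in\N^{*N}}\mu^mF_s(m+a).$$
Let $S\subset\T^N$. We say that $Z(Q)$ is \emph{entire over $S$} if it extends to a continuous function of $(\mu,a,s)\in S\times[0,1]^N\times\C^T$ which is holomorphic in $s$. If $S=\{\mu\}$ we say that $Z(Q)$ is \emph{entire at $\mu$}.
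\end{defi}

By Vitali's theorem, one may replace ``continuous'' by ``locally bounded''.

\begin{defi}
For $x\in J^N$ and $v\in\R^N\setminus\{0\}$, let $\delta_v(x)$ be the smallest modulus of a complex root of $z\mapsto\Pi(x+zv)$. For a finite non-empty set $V\subset\Z^N\setminus\{0\}$, the \emph{directional hypothesis} $\HD(V)$ is
$$\max_{v\in V}\delta_v(x)\longrightarrow+\infty\qquad(|x|\to+\infty,\ x\in J^N).$$
We write HD for $\HD(\{\eb_1,\dots,\eb_N\})$. Equivalently, HD says that
$$\min_{1\le n\le N}\Big(\frac1{x_n}+\sum_{j\ge1}\frac{|\p_n^jP(x)|}{P(x)}\Big)\longrightarrow0\qquad(|x|\to+\infty,\ x\in J^N).$$
\end{defi}

Recall that $P_t$ satisfies $\HS$ if $\p^\alpha P_t\ll P_t$ on $J^N$ for every $\alpha\in\N^N$. It satisfies HDF if, for some $\ep_0>0$, one has $\p^\alpha P_t\ll x_n^{-\ep_0}P_t$ on $J^N$ whenever $\alpha_n\ge1$. We say that $\HS$ holds if every $P_t$ satisfies it; then so does $\Pi$.

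\begin{theo}\label{t1}
The following are equivalent:

a) $\HD$ holds;

b) for every $Q$, $Z(Q)$ is entire over $(\T\setminus\{1\})^N$;

c) $Z(1)$ is entire over $(\T\setminus\{1\})^N$.

\noindent If $\HS$ holds, it is enough to consider the single shift $a=0$ in c).
\end{theo}

The criterion can be localized at any twist.

\begin{theo}\label{t2}
Let $\nu\in\T^N$. The following are equivalent:

a) $\HD(V)$ holds for some finite $V\subset\Z^N$ such that $\nu^v\ne1$ for all $v\in V$;

b) there is a neighbourhood of $\nu$ over which every $Z(Q)$ is entire;

c) $Z(1)$ is entire over a neighbourhood of $\nu$.

\noindent If $\HD(V)$ holds for no $V$, the set of $\mu$ at which $Z(1)$ is entire is meagre. If $\HS$ holds, then c) and this last assertion may be read with the single shift $a=0$.
\end{theo}

Under $\HS$ this set has full measure even when it is meagre. To describe it we need a cone.

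\begin{defi}
Assume $\HS$. A \emph{localization} is a limit $p$ of the polynomials $\Pi(x+\cdot)/\Pi(x)$ along a sequence of points of $J^N$ tending to infinity. We put $L(p)=\{v\in\R^N:\p_vp=0\}$. We denote by $W$ the closure of the union of the spaces $L(p)^\perp$.
\end{defi}

\begin{theo}\label{t3}
Assume $\HS$. Let $\mu=(e(\theta_1),\dots,e(\theta_N))$, where $\theta\in\R^N$ satisfies
\begin{equation}\label{dio}
\dist(\theta+k,W)\gg_\eta e^{-\eta|k|}\quad(k\in\Z^N)\qquad\text{for every }\eta>0.
\end{equation}
Then every $Z(Q)$ is entire at $\mu$. The set of $\theta$ which fail \eqref{dio} has Hausdorff dimension at most $N-1$.
\end{theo}

\begin{cor}\label{roots}
Assume that $\HS$ holds and that the $P_t$ have rational coefficients. As $q$ runs through the primes, every $Z(Q)$ is entire at all but $O(q^{N-1})$ of the $q^N$ tuples of $q$-th roots of unity. The excluded tuples do not depend on $Q$.
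\end{cor}

The formula for the values needs nothing beyond the continuation.

\begin{theo}\label{t4}
Let $\mu\in\T^N$ be such that every $Z(Q)$ is entire at $\mu$. Then no $\mu_n$ equals $1$. If $k\in\N^T$ and $Q\prod_tP_t^{k_t}=\sum_\alpha c_\alpha X^\alpha$, then
$$Z_0(Q,\mu,-k)=\sum_\alpha c_\alpha\prod_{n=1}^N\zeta_{\mu_n}(-\alpha_n),\qquad\text{where }\ \zeta_\lambda(s)=\sum_{m\ge1}\frac{\lambda^m}{m^s}.$$
\end{theo}

The exchange lemma \cite[Th\'eor\`eme 2]{dC} is an immediate consequence of this formula. The finite-sum expression and the $p$-adic interpolation \cite[Th\'eor\`emes 4 and 5]{dC} use HDF only through it. In these three statements, HDF can therefore be replaced by HD, or by $\HS$ together with \eqref{dio}.

By Tarski's theorem, HD can be tested by an algorithm for polynomials with integer coefficients. This contrasts with our last result.

\begin{theo}\label{t5}
Take $T=1$. There is no algorithm which, given $N$ and $P\in\Z[X_1,\dots,X_N]$ satisfying \eqref{std}, decides whether $Z_0(1,\mu,\cdot)$ extends holomorphically to $\C$ for every $\mu\in(\T\setminus\{1\})^N$. The same is true for the single twist $\mu=(-1,\dots,-1)$.
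\end{theo}

\part*{Some remarks}

HDF implies HD: at each point, use the direction of the largest coordinate. In the following examples $T=1$ and $N=2$.

\begin{ex}[HD implies neither HDF nor $\HS$]
Let $P=(Y-X^k)^2+X^2$ with $k\ge2$. Then $\delta_{\eb_2}=\min(y,\sqrt P)$, which tends to infinity with $y$. If $y$ stays bounded, then $\delta_{\eb_1}\to+\infty$. So HD holds. On the curve $y=x^k$ we have $\p_X^2P/P\ge2k^2x^{2k-4}$. Hence HDF fails for $k\ge2$, and $\HS$ fails for $k\ge3$.
\end{ex}

\begin{ex}[continuity in $\mu$ is needed in Theorem \ref{t1}]\label{excont}
Put $u=Y-X$, $w=X-u^2$ and $P=w^2+u^2+1$. The derivatives of $P$ of positive order are $O(1+|uw|+|w|+u^2)$, so $\HS$ holds. On the curve $w=0$ we have $P(x+z\eb_n)/P(x)\to1+4z^2$ for $n=1,2$, so HD fails. Nevertheless $Z_0(1,\mu,\cdot)$ is entire for each $\mu\in(\T\setminus\{1\})^2$.

Indeed, $\delta_{\eb_1+\eb_2}=\min(x,y,\sqrt P)$, and when one coordinate is bounded the direction of the other can be used. So $\HD(\{\eb_1,\eb_2,\eb_1+\eb_2\})$ holds, and Theorem \ref{t2} settles the case $\mu_1\mu_2\ne1$. If $\mu_1\mu_2=1$, the sum extended to all of $\Z^2$ is $\sum_{u,w\in\Z}\mu_2^u(w^2+u^2+1)^{-s}$. This is entire, by repeated summation by parts in $u$. In the three quadrants that were added, $|w|\gg u^2$ and $|w|\to\infty$ at infinity. After a reflection, Theorem \ref{t1} applies to each of them.
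\end{ex}

\begin{ex}[the dimension $N-1$ is sharp]\label{exdim}
Take $P=X((X-Y)^2+1)$, which satisfies $\HS$; the twist $(-1,-1)$ is treated in \cite{dC}. For $\mu=(e(-\theta),e(\theta))$ with $\theta\notin\Z$,
$$Z_0(1,\mu,s)=\zeta(s)\sum_{u\in\Z}\frac{e(\theta u)}{(u^2+1)^s}-\sum_{m,l\ge1}\frac{e(-\theta(m+l-1))}{m^s((m+l-1)^2+1)^s}.$$
The last series is entire by Theorem \ref{t1}. So $s=1$ is a pole, with residue $\pi\sum_{k\in\Z}e^{-2\pi|\theta+k|}>0$ by Poisson's formula. For $N>2$, multiply $P$ by $X_3\cdots X_N$ and note that $\zeta_{\mu_n}(1)\neq0$.
\end{ex}

\begin{ex}[a Diophantine condition is needed]\label{exdio}
Let $P=(X^2-2Y^2)^2+X^2$. Since $P\asymp(x^2-2y^2)^2+x^2+y^2$ on $J^2$, $\HS$ holds. Along the ray $\R_+(\sqrt2,1)$ the localization is $1+4(X-\sqrt2Y)^2$, so $\HD(V)$ holds for no $V$. For any sequence with limiting direction $(\sqrt2,1)$, the space $L(p)$ contains $(\sqrt2,1)$. For any other limiting direction it contains $\eb_1$ or $\eb_2$. Thus $W$ lies in the zero set of $XY(2X^2-Y^2)$.

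Consequently $Z_0(1,\mu,\cdot)$ is entire for almost every $\mu$. By the proof of Corollary \ref{roots}, it is also entire for every pair of roots of unity different from $1$. Yet by Theorem \ref{t2} it is entire only for a meagre set of $\mu$. Proposition \ref{nomero} shows that outside a meagre set it is not even meromorphic. So the meromorphic continuation under $\HS$ for all twists, stated without proof in \cite[Th\'eor\`eme 6]{dC}, requires a restriction. We do not use it.
\end{ex}

Example \ref{pell} will show that $\HS$ cannot be dropped from the almost-everywhere statement.

\part*{Lemmas on polynomials in several variables}

We use standard facts about semialgebraic sets \cite{BCR}, \cite[Appendix A]{Ho}. In particular, a semialgebraic function tending to $0$ at infinity is $O(|x|^{-\ep})$ there for some $\ep>0$, and a continuous semialgebraic function on $J^N$ has polynomial growth. Hence, for some $C,\ep>0$,
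\begin{equation}\label{loj}
|x|^{-C}\ll P_t(x)\ll|x|^C,\qquad P(x)\gg|x|^{\ep}\qquad(x\in J^N).
\end{equation}
Let $\Uc$ be the interior of the convex set of $s$ for which $\prod_tP_t(x)^{-s_t}\ll|x|^{-\deg Q-N-1}$ on $J^N$. By \eqref{loj}, it contains the translate of any given compact set by $(\sigma,\dots,\sigma)$ when $\sigma$ is large. The series converges normally on compact subsets of $\Uc$, uniformly in $\mu$ and $a$. All continuations start from $\Uc$.

\medskip\noindent{\bf Convention}: when we argue with a sequence of points, we omit its index and take limits along a fixed non-principal ultrafilter. Assertions such as ``bounded'' or ``constant'' are meant on a set of indices belonging to the ultrafilter. This only replaces repeated extraction of subsequences.

\medskip
Along a sequence, $\delta_v(x)\to+\infty$ if and only if the polynomial $z\mapsto\Pi(x+zv)/\Pi(x)$ tends to $1$. Note also that $|v_n|\,\delta_v(x)\le x_n$.

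\begin{lemma}\label{cauchy}
Let $K\subset\C^T$ be compact and $j\in\N$. Let $y\in\C^N$, $v\in\R^N$ and $\rho>0$ be such that $\Pi(y+zv)\ne0$ for $|z|<\rho$, and choose holomorphic logarithms of the $P_t(y+zv)$. Then, uniformly in $y,v,\rho$,
$$\p_z^j\,F_s(y+zv)\ll\rho^{-j}(1+|y|)^{\deg Q}\prod_t|P_t(y)^{-s_t}|\qquad(s\in K,\ |z|\le\rho/4).$$
If $Q=1$, it is enough that $P(y+zv)\ne0$ for $|z|<\rho$.
\end{lemma}

\begin{proof}
If $R$ is one of the $X_n$ or $P_t$, then $R(y+zv)/R(y)$ is a product of at most $d$ factors $1-z/z_i$ with $|z_i|\ge\rho$. Its logarithm has modulus at most $d$ for $|z|\le\rho/2$. This gives the bound with $j=0$ on that disc, and Cauchy's inequalities give the rest.
\end{proof}

\begin{lemma}\label{lattice}
Assume $\HS$. If $\max_{v\in V}\delta_v(m)\to+\infty$ as $m\to\infty$ in $\N^{*N}$, then $\HD(V)$ holds.
\end{lemma}

\begin{proof}
Let $x=m+a$ tend to infinity, with $m\in\N^{*N}$ and $a\in[0,1]^N$. Let $p$ be the corresponding localization and let $a_\infty=\lim a$. For each $h\in\N^N$ there is $v\in V$ with $\p_v\Pi(m+h)/\Pi(m+h)\to0$. Since $\Pi(m+h)/\Pi(x)$ is bounded, $\p_vp(h-a_\infty)=0$. Thus $\prod_{v\in V}\p_vp$ vanishes on a Zariski dense set, and $\p_vp=0$ for some $v\in V$. For this $v$ we have $\Pi(x+zv)/\Pi(x)\to p(zv)=1$.
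\end{proof}

The next lemma is contained in \cite{Ga}. We include a short proof of the case we need.

\begin{lemma}\label{gab}
Assume $\HS$. Then $W$ is a semialgebraic cone of dimension at most $N-1$. It is defined over $\Q$ if $P$ is.
\end{lemma}

\begin{proof}
By the Tarski--Seidenberg principle, the set $W_0=\bigcup_pL(p)^\perp$ is semialgebraic, and defined over $\Q$ if $P$ is. It suffices to prove that it has empty interior.

The map $\Gamma(x)=\Pi(x+\cdot)/\Pi(x)$ is bounded on $J^N$. Its differential at $x$ is $A_{\Gamma(x)}$, where $A_pv=\p_vp-\p_vp(0)\,p$. Comparing degrees gives $\ker A_p=L(p)$. So every $\xi\in W_0$ equals $A_p^*\lambda$ for some localization $p$ and some linear form $\lambda$.

Suppose that $W_0$ contains a non-empty open set. On it, choose semialgebraic maps $\lambda(\xi)$ and $x(\xi,\tau)\in J^N$ such that $|x|\ge\tau$ and $\eta:=d\Gamma(x)^*\lambda\to\xi$ as $\tau\to+\infty$. We apply Puiseux's theorem with parameters \cite{Pa}. On a smaller open set, and for large $\tau$, the maps $x$ and $\Gamma\circ x$ are convergent Laurent series in some $\tau^{-1/q}$, with finite principal part and coefficients analytic in $\xi$. These series can be differentiated termwise. Let $b(\xi)\tau^\kappa$ be the leading term of $x$, so that $\kappa>0$ and $b\not\equiv0$.

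The expansion of $\Gamma\circ x$ contains no positive power of $\tau$. Hence, for $\p=\tau\p_\tau$ and for $\p=\p_{\xi_n}$,
$$\eta\cdot\p x=\lambda\big(\p(\Gamma\circ x)\big)=O(1).$$
Dividing by $\tau^\kappa$ gives $\xi\cdot b=0$ and $\xi\cdot\p_{\xi_n}b=0$. Differentiating the first relation now gives $b_n=0$ for all $n$, a contradiction.
\end{proof}

\part*{Holomorphic continuation under $\HD(V)$}

In this part $V=\{v_1,\dots,v_r\}$ and $\HD(V)$ holds. Since $\delta_v$ is semialgebraic, we can fix $\ep>0$ such that
\begin{equation}\label{rate}
\max_i\delta_{v_i}(x)\ge|x|^{3\ep}\qquad(x\in J^N,\ |x|\text{ large}).
\end{equation}

\begin{notation}
For $M\ge1$ let $G=\{0,\dots,M\}^r$, and put $\pi(j)=\sum_ij_iv_i$ for $j\in G$. A \emph{line of direction $i$} is a subset of $G$ obtained by fixing all coordinates except the $i$-th. For $m\in\Z^N$ let $G_m=\{j\in G:m-\pi(j)\in\N^{*N}\}$.
\end{notation}

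By \eqref{rate}, every point has a direction in which $\Pi$ varies slowly. Without $\HS$, neighbouring points may need different directions. The next lemma shows that the directions can be chosen so that the corresponding lines do not cross.

\begin{lemma}\label{partition}
Fix $M$. If $|m|$ is large enough, then for every $a\in[0,1]^N$ the set $G_m$ can be partitioned into lines so that $\delta_{v_i}(m+a-\pi(j))\ge|m|^\ep$ whenever $j$ belongs to a line of the partition of direction $i$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence of pairs $(m,a)$ with $|m|\to\infty$. The set $G_m$ is constant and non-empty. Let $I$ be the set of $n$ such that $m_n$ is bounded; the other $m_n$ tend to $+\infty$. Renumber $V$ so that $v_1,\dots,v_q$ are the vectors whose coordinates indexed by $I$ all vanish. Put $R=|m|^{2\ep}$.

\step{Step 1: choice of a direction.} Let $j\in G_m$ and $x=m+a-\pi(j)$. We define radii $\rho_1,\rho_2,\dots\in(0,R)$ in turn, in such a way that the polynomials
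$$p_i(u_1,\dots,u_i)=\Pi\Big(x+\sum_{l\le i}\rho_lu_lv_l\Big)\Big/\Pi(x)$$
are bounded. We start from $p_0=1$. At stage $i\le q$, write
\begin{equation}\label{stage}
\Pi\Big(x+\sum_{l<i}\rho_lu_lv_l+zv_i\Big)\Big/\Pi(x)=p_{i-1}+\sum_{k=1}^dc_kz^k,\qquad\psi_i(\rho)=\sum_{k=1}^d\|c_k\|\rho^k,
\end{equation}
with $c_k\in\R[u_1,\dots,u_{i-1}]$.
\begin{itemize}
\item If $\psi_i(R)$ is bounded, we stop and put $i(j)=i$. Taking $u=0$ in \eqref{stage} shows that $\delta_{v_i}(x)\gg R$, so that $\delta_{v_i}(x)\ge|m|^\ep$.
\item Otherwise we define $\rho_i$ by $\psi_i(\rho_i)=1$. Then $R/\rho_i\to\infty$ and $\|p_i-p_{i-1}\|=1$.
\end{itemize}

\step{Step 2: the process stops.} Suppose not. Then $p_q$ tends to a polynomial $p$ with $p(0)=1$ which depends effectively on each of $u_1,\dots,u_q$. Choose $c>0$ such that $p>0$ on $[-2c,2c]^q$. Then $p_q$ does not vanish on that cube. Since $X_n$ divides $\Pi$, neither does any coordinate of $y=x+\sum_l\rho_lu_lv_l$.

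Fix $u\in[-c,c]^q$. By the above, $|y_n-x_n|\le x_n/2$ for all $n$, and $y_n=x_n$ for $n\in I$. So $y\in J^N$ and $|y|\asymp|m|$. By \eqref{rate}, there is $i$ with $\delta_{v_i}(y)/R\to\infty$. The $y_n$ with $n\in I$ are bounded, so $i\le q$. As $\rho_i<R$, we get $\Pi(y+\rho_izv_i)/\Pi(y)\to1$, whence $\p_ip(u)=0$. Thus $q\ge1$, and the non-zero polynomial $\prod_{i\le q}\p_ip$ vanishes on a cube. This is absurd.

\step{Step 3: the direction is constant along its line.} Let $i=i(j)$, and let $j'$ lie on the line of direction $i$ through $j$. Since $i\le q$, we have $j'\in G_m$. The corresponding point is $x'=x+hv_i$ with $|h|\le M$. We mark with a prime the objects attached to it.

As $\psi_i(R)$ is bounded, the $c_k$ in \eqref{stage} tend to $0$. Taking $z=h$ shows that $\Pi(x')/\Pi(x)\to1$, and that $\Pi(x'+\sum_{l<i}\rho_lu_lv_l)/\Pi(x')$ has the same limit as $p_{i-1}$.

We claim that, for each $l<i$, the process for $x'$ does not stop at stage $l$ and $\rho'_l/\rho_l\to1$. Suppose this is known before stage $l$. Then the polynomials $\lambda\mapsto\psi'_l(\lambda\rho_l)$ and $\lambda\mapsto\psi_l(\lambda\rho_l)$ have the same limit. This limit has non-negative coefficients, vanishes at $0$ and equals $1$ at $1$. Since $R/\rho_l\to\infty$, the claim follows at stage $l$.

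Finally, the polynomial \eqref{stage} with $z$ replaced by $Rz$ is bounded. Its analogue for $x'$ is obtained by the substitutions $u_l\mapsto u_l\rho'_l/\rho_l$ and $z\mapsto z+h/R$, followed by multiplication by $\Pi(x)/\Pi(x')$. It is therefore bounded too, and $i(j')=i$.

So the lines of direction $i(j)$ through the points $j\in G_m$ form a partition with the required property. This contradicts the choice of the sequence.
\end{proof}

\begin{prop}\label{suff}
Every $Z(Q)$ is entire over $\{\mu\in\T^N:\mu^v\ne1\text{ for all }v\in V\}$.
\end{prop}

\begin{proof}
Put $f(m)=F_s(m+a)$ for $m\in\N^{*N}$, and $f(m)=0$ elsewhere in $\Z^N$. For $s\in\Uc$,
\begin{equation}\label{abel}
\prod_{i=1}^r(1-\mu^{v_i})^M\sum_{m\in\Z^N}\mu^mf(m)=\sum_{m\in\Z^N}\mu^m\sum_{j\in G}\Big(\prod_{i=1}^r(-1)^{j_i}\binom M{j_i}\Big)f(m-\pi(j)).
\end{equation}
Let $K\subset\C^T$ be a closed ball whose interior meets $\Uc$. For large $|m|$, split the inner sum according to Lemma \ref{partition}. A line of direction $i$ contributes a bounded multiple of an $M$-th finite difference of $F_s$ with step $v_i$. By Lemma \ref{cauchy} and \eqref{loj}, this is $O(|m|^{C-M\ep})$, uniformly in $a$ and in $s\in K$, with $C$ independent of $M$. For large $M$, the right side of \eqref{abel} thus converges normally on $\T^N\times[0,1]^N\times K$. Since $K$ can be arbitrarily large, the result follows.
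\end{proof}

\part*{Necessity of $\HD(V)$}

\begin{defi}
The \emph{spectrum} of a set $E\subset\Z^r$ is the support of the distribution $\widehat E=\sum_{h\in E}\mu^h$ on $\T^r$.
\end{defi}

No novelty is claimed for the following auxiliary lemma. For $r=1$ it follows from the Szeg\H{o}--Helson theorem \cite[\S6.4]{He}. Its proof combines Fekete's construction of small integer polynomials with the dilation argument of Kari and Szabados \cite{KS}.

\begin{lemma}\label{gap}
Let $0\in E\subset\Z^r$, and suppose that the spectrum of $E$ is not all of $\T^r$. Let $\ell$ be a real linear form. Then there is $v\in\Z^r\setminus\{0\}$ such that $\ell(v)\le0$ and $pv\in E$ for infinitely many primes $p$.
\end{lemma}

\begin{proof}
The hypothesis forces $r\ge1$. Choose a compact neighbourhood $K\ne\T^r$ of the spectrum, stable under conjugation, and a product $U$ of non-trivial closed arcs disjoint from $K$. By the Bernstein--Walsh inequality in each variable, there is $\kappa\ge1$ such that $\sup_{\T^r}|h|\le\kappa^k\sup_U|h|$ for all polynomials $h$ of degree at most $k$ in each variable. By Fej\'er's theorem there is a real polynomial $g$ with $|g|\le1$ on $K$ and $|g|\ge2\kappa$ on $U$. Let $b$ be its degree.

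Consider the Euclidean space of real polynomials of degree at most $(b+1)k$ in each variable, with the monomials as orthonormal basis. Its dimension is $n\asymp k^r$. A unit vector $q$ satisfies $\sup_{\T^r}|q|\le\sqrt n$. If moreover $q=g^kh$ with $h$ as above, then
$$\sup_K|q|\le\kappa^k\sup_U|h|\le2^{-k}\sqrt n.$$
The polynomials $g^kh$ form a subspace of dimension $(k+1)^r$. Hence the symmetric convex set $\{\sup_K|q|\le1/2\}$ contains a box of volume $n^{-3n/2}\,2^{k(k+1)^r}$, which exceeds $2^n$ for large $k$. By Minkowski's theorem it contains a non-zero polynomial $q$ with integer coefficients.

Let $\chi$ be smooth, supported in $K$, and equal to $1$ near the spectrum. The Fourier coefficients of $q^M\widehat E=\chi q^M\widehat E$ are integers. They are bounded by the sum of the moduli of those of $\chi q^M$, which is $O(M^{r+1}2^{-M})$. After replacing $q$ by a large power, we thus have $q\widehat E=0$.

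Write $q=\sum_uq_u\mu^u$. For a prime $p$ we have $\sum_uq_u\mu^{pu}\equiv q^p\pmod p$. So the coefficients of $(\sum_uq_u\mu^{pu})\widehat E$ are divisible by $p$, and they vanish if $p>\|q\|$. Let $u_0$ minimize $\ell$ among the exponents of $q$. The coefficient at $pu_0$ gives
$$\sum_uq_u1_E\big(p(u_0-u)\big)=0.$$
The term $u=u_0$ is non-zero, so $p(u_0-u)\in E$ for some other exponent $u$. One such $u$ occurs for infinitely many $p$, and we take $v=u_0-u$.
\end{proof}

\begin{notation}
Let $A$ be either $[0,1]^N$ or $\{0\}$. For $s\in\C$ put $Z^\circ_a(\mu,s)=Z_a(1,\mu,(s,\dots,s))$. Fix $\sigma_0>0$ with $P^{-\sigma_0}\ll|x|^{-N-1}$ on $J^N$, and let $B$ be the disc $|s|<\sigma_0+1$. Let $\Omega_C$ be the set of $\mu$ such that, for all $a\in A$, $Z^\circ_a(\mu,\cdot)$ extends holomorphically to $B$ with modulus at most $C$. Let $\Omega$ be the union of the interiors of the $\Omega_C$.
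\end{notation}

By the theorems of Montel and Vitali, $\Omega_C$ is closed and $Z_a^\circ$ is continuous on $\Omega_C\times B$.

\begin{prop}\label{nec}
Let $x=m+a$ be a sequence tending to infinity, with $m\in\N^{*N}$ and $a\in A$. There is a direct summand $\Lambda$ of $\Z^N$ such that:

1) $\delta_v(x)\to+\infty$ for every $v\in\Lambda\setminus\{0\}$;

2) the subtorus $H=\{\mu:\mu^v=1\text{ for all }v\in\Lambda\}$ does not meet $\Omega$.
\end{prop}

\begin{proof}
Let $I$ be the set of $n$ such that $m_n$ is bounded, hence constant. Put
$$\mathcal O=\{h\in\Z^N:m_n+h_n\ge1\text{ for }n\in I\}.$$
For $h\in\mathcal O$ let $r(h)=\lim P(x+h)/P(x)\in[0,+\infty]$, and let $E=\{h\in\mathcal O:r(h)=1\}$. Clearly $0\in E$.

\step{Step 1: the spectrum of $E$ does not meet $\Omega$.} Let $\phi$ be smooth, with compact support in the interior of some $\Omega_C$. The numbers $c(h)=\int\phi(\mu)\mu^h\,d\mu$ decrease rapidly. We must show that $\sum_{h\in E}c(h)=0$.

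The identity
$$\sum_{h:\ m+h\in\N^{*N}}c(h)P(x+h)^{-s}=\int_{\T^N}\phi(\mu)\mu^{-m}Z^\circ_a(\mu,s)\,d\mu$$
holds for $\Re s>\sigma_0$, and therefore on $B$. The right side is bounded on $B$ independently of $x$. The left side tends to $0$ when $\Re s>0$. By Vitali's theorem it tends to $0$ locally uniformly on $B$. Take $s=-i\tau$ and multiply by $P(x)^{-i\tau}$:
$$\sum_{h:\ m+h\in\N^{*N}}c(h)\big(P(x+h)/P(x)\big)^{i\tau}\longrightarrow0\qquad\text{uniformly for }|\tau|\le1.$$
Integrate this against a test function of $\tau\in(-1,1)$. By the Riemann--Lebesgue lemma, the terms with $r(h)\in\{0,+\infty\}$ disappear in the limit. So, with $S=\{h\in\mathcal O:0<r(h)<\infty\}$, the function
$$\Phi(w)=\sum_{h\in S}c(h)\,r(h)^w$$
vanishes on the segment $(-i,i)$.

The restrictions to $S$ of the polynomials of degree at most $d$ form a finite-dimensional space, which is closed under pointwise limits. Hence $r(h)\ll(1+|h|)^d$ on $S$. It follows that $\Phi$ is continuous for $\Re w\ge0$ and holomorphic for $\Re w>0$. By the reflection principle, $\Phi=0$. Its mean value on the imaginary axis is $\sum_{h\in E}c(h)$, which is therefore zero.

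\step{Step 2: choice of $\Lambda$.} Let $\Lambda$ have maximal rank among the subgroups of $\Z^N$ contained in $E$. As $\Lambda\subset\mathcal O$, its elements have zero coordinates in $I$. The polynomials $P(x+\cdot)/P(x)$ have bounded degree and tend to $1$ on $\Lambda$, so they tend to $1$ on its real span. We may thus assume that $\Lambda$ is a direct summand. Property 1) follows, because $x_n\to\infty$ for $n\notin I$.

\step{Step 3: proof of 2).} Let $v\in\Z^N\setminus\{0\}$ have zero coordinates in $I$. By polynomial interpolation, each line $h+\Z v$ either lies in $E$ or meets $E$ in a finite set. Any intersection $E_1$ of translates of $E$ inherits this property. So the indicator function of $\{h:h+\Z v\subset E_1\}$ is the pointwise limit of $1_{E_1}(\cdot+kv)$ as $k\to\infty$, and the spectrum of this set lies in that of $E_1$. Applying this successively to a basis of $\Lambda$, we find that the spectrum of
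$$E'=\{h:h+\Lambda\subset E\}$$
does not meet $\Omega$.

Write $\Z^N=\Lambda\oplus\Lambda'$. Then $E'=\Lambda+E''$ with $0\in E''\subset\Lambda'$. The dual group of $\Lambda'$ is $H$, and $\widehat{E'}$ is the tensor product of a Dirac mass with $\widehat{E''}$. So the spectrum of $E''$ is a subset of $H\setminus\Omega$.

Suppose that $H$ meets $\Omega$. Apply Lemma \ref{gap} to $E''$ with $\ell(v)=\sum_{n\in I}v_n$. We get $v\in\Lambda'\setminus\{0\}$ such that $\ell(v)\le0$ and infinitely many positive multiples of $v$ lie in $E'\subset\mathcal O$. The second property gives $v_n\ge0$ for $n\in I$, so these coordinates vanish. Therefore $\Z v\subset E'$, that is, $\Lambda+\Z v\subset E$. This contradicts the maximality of the rank.
\end{proof}

\part*{Proof of Theorems \ref{t1} and \ref{t2}}

In both theorems, a) implies b) by Proposition \ref{suff}, and b) clearly implies c). For the converse we take $A=[0,1]^N$, or $A=\{0\}$ if $\HS$ holds. In either case, to prove $\HD(V)$ it suffices to show that every group $\Lambda$ given by Proposition \ref{nec} meets $V$. When $A=\{0\}$, this uses Lemma \ref{lattice}.

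\begin{proof}[Proof of Theorem \ref{t1}]
Under c), $\Omega$ contains $(\T\setminus\{1\})^N$. So the analytic function $\prod_n(\mu_n-1)$ vanishes on the connected torus $H$. One of its factors then vanishes on $H$, which means that $\eb_n\in\Lambda$ for some $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Under c), $\nu\in\Omega$. We show that this inclusion implies a). Choose a smooth function $\phi=\sum_v\phi_v\mu^v\ge0$, supported in $\Omega$, such that $\phi\ge1$ on $\nu U$ for some neighbourhood $U$ of the identity.

Every closed subgroup $H$ meets $U$ in a set of normalized Haar measure at least $c$, where $c>0$ depends only on $U$. To see this, cover $\T^N$ by $1/c$ open sets $U_j$ with $U_jU_j^{-1}\subset U$, and translate the one of largest measure. If $H$ is as in Proposition \ref{nec}, then $\phi=0$ on $H$, and so
$$c\le\int_H\big(\phi(\nu\eta)-\phi(\eta)\big)\,d\eta=\sum_{v\in\Lambda}\phi_v(\nu^v-1).$$
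Choose $R$ with $\sum_{|v|>R}|\phi_v|<c/2$. Then $\Lambda$ meets $V=\{v\in\Z^N:|v|\le R,\ \nu^v\ne1\}$. This set does not depend on $\Lambda$, so a) holds.

If $\HD(V)$ holds for no $V$, we have just shown that $\Omega$ is empty. The closed sets $\Omega_C$, $C\in\N^*$, are then nowhere dense. Their union contains every $\mu$ at which $Z(1)$ is entire.
\end{proof}

\part*{Integral representation and proof of Theorem \ref{t3}}

Throughout this part $\HS$ holds. By Taylor's formula we can fix $\ep\in(0,1/4)$ such that
\begin{equation}\label{tube}
|R(x+w)/R(x)-1|\le\tfrac12\qquad(x\in J^N,\ w\in\C^N,\ \max_n|w_n|\le2\ep)
\end{equation}
whenever $R$ is one of the $X_n$ or $P_t$. At the points $x+w$ we define $F_s$ with principal logarithms. We also fix a smooth function $\chi$ on $\R$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,+\infty)$.

\begin{prop}\label{Y}
Let $I$ be a proper subset of $\{1,\dots,N\}$. Let $\mathcal X\subset\R^N$ be an affine subspace obtained by giving each coordinate $x_n$, $n\in I$, a fixed value in $[1,3]$. For $w$ as in \eqref{tube}, $\xi\in\R^N\setminus W$ and $s\in\Uc$, put
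$$G_s(x)=F_s(x+w)\prod_{n\notin I}\chi(x_n),\qquad Y(\xi,s)=\int_{\mathcal X}G_s(x)\,e(\xi\cdot x)\,dx,$$
with $G_s=0$ outside $J^N$. Then $Y(\xi,\cdot)$ extends holomorphically to $\C^T$. For each compact $K\subset\C^T$ there is $b>0$ such that, uniformly in $\mathcal X,w,\xi$ and $s\in K$,
$$Y(\xi,s)\ll\min(1,\dist(\xi,W))^{-b}.$$
\end{prop}

\begin{proof}
Let $\mathcal X_0$ be the direction of $\mathcal X$, and put $\beta=\frac12\min(1,\dist(\xi,W))$. For $x\in J^N$ and a unit vector $v\in\mathcal X_0$, put
$$\kappa_v(x)=\|\p_v\Pi(x+\cdot)\|/\Pi(x).$$
By $\HS$ and Taylor's formula, $0<\kappa_v(x)\ll1$ and
\begin{equation}\label{temp}
\kappa_v(x')\ll(1+|x-x'|)^{2d}\,\kappa_v(x)\qquad(x,x'\in J^N).
\end{equation}

\step{Step 1: derivatives of $G_s$.} The non-constant coefficients of $z\mapsto\Pi(x+w+zv)/\Pi(x+w)$ are $O(\kappa_v(x))$. This polynomial therefore has no zero in a disc of radius $\rho\asymp\kappa_v(x)^{-1/d}$. If a derivative of $\chi$ of positive order is non-zero at $x_n$, then $x_n\le3$, and so $|v_n|\le|x_n+w_n|/\rho\ll1/\rho$. Lemma \ref{cauchy} and Leibniz's rule give
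\begin{equation}\label{der}
\p_v^MG_s(x)\ll\kappa_v(x)^{M/d}|x|^C\qquad(x\in\mathcal X\cap J^N,\ s\in K),
\end{equation}
where $C\ge0$ does not depend on $M$.

\step{Step 2: a good direction at each point.} Let $J_I=\{x\in J^N:x_n\le3\text{ for }n\in I\}$. The localizations along sequences in $J_I$ form a non-empty compact semialgebraic set $\mathcal L$. The distance from $\Pi(x+\cdot)/\Pi(x)$ to $\mathcal L$ is bounded and semialgebraic, and it tends to $0$ at infinity in $J_I$. So it is $O(|x|^{-\ep_1})$ on $J_I$ for some $\ep_1>0$.

Given $x\in J_I$, let $p\in\mathcal L$ realize this distance. For each $n\in I$, $p$ has a factor $X_n+c$. Hence $L(p)\subset\mathcal X_0$. The orthogonal projection of $\xi$ on $L(p)$ has length $\dist(\xi,L(p)^\perp)\ge2\beta$. Normalizing it, we get a unit vector $v\in\mathcal X_0$ with
\begin{equation}\label{good}
\xi\cdot v\ge2\beta,\qquad\kappa_v(x)\ll|x|^{-\ep_1}.
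\end{equation}

\step{Step 3: localization in frequency.} Fix a smooth function $\phi$ supported in the unit ball of $\mathcal X_0$, with $\phi(0)=1$. For a unit vector $v\in\mathcal X_0$ with $\xi\cdot v\ge2\beta$, put
$$\psi_{v,M}(y)=\int_{\mathcal X_0}\phi(\eta/\beta)\,\big(-2i\pi(\xi+\eta)\cdot v\big)^{-M}e\big(-(\xi+\eta)\cdot y\big)\,d\eta\qquad(y\in\mathcal X_0).$$
The function $\psi=\psi_{v,0}$ does not depend on $v$, and $\p_v^M\psi_{v,M}=\psi$. On the support of the integrand, $(\xi+\eta)\cdot v\ge\beta$. Rescaling $\eta$ by $\beta$ and integrating by parts therefore gives, for all $k\ge0$,
\begin{equation}\label{mom}
\int_{\mathcal X_0}|\psi_{v,M}(y)|(1+|y|)^k\,dy\ll_{M,k}\beta^{-M-k}.
\end{equation}
Since $\int\psi(y)e(\xi\cdot y)\,dy=1$, we have
\begin{equation}\label{conv}
Y(\xi,s)=\int_{\mathcal X}(\psi*G_s)(x)\,e(\xi\cdot x)\,dx\qquad(s\in\Uc).
\end{equation}
All derivatives of $G_s$ have polynomial growth. So $(\psi*G_s)(x)$ is entire in $s$, and equals $(\psi_{v,M}*\p_v^MG_s)(x)$ for every admissible $v$. In particular we may choose $v$ separately for each $x$.

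\step{Step 4: conclusion.} Fix $M$ with $M\ep_1/d\ge C+N+1$. For $x\in\mathcal X$, let $x^*$ be the nearest point of $\mathcal X\cap J^N$, and choose $v$ satisfying \eqref{good} at $x^*$. If $y\in\mathcal X_0$ and $x-y\in J^N$, then $|x-x^*|\le|y|$. Hence $|x-y-x^*|\le2|y|$, and both $|x-y|$ and $1+|x|$ are $O(|x^*|(1+|y|))$. By \eqref{temp}, \eqref{der} and \eqref{good},
$$\p_v^MG_s(x-y)\ll(1+|y|)^{2M+C}|x^*|^{-N-1}\ll(1+|y|)^{2M+C+N+1}(1+|x|)^{-N-1}.$$
With \eqref{mom}, this gives $(\psi*G_s)(x)\ll\beta^{-b}(1+|x|)^{-N-1}$ for $s\in K$, where $b=3M+C+N+1$. So \eqref{conv} provides the continuation and the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\gamma$ be the positively oriented boundary of the half-strip $\Re z\ge1-\ep$, $|\Im z|\le\ep$. For $s\in\Uc$, the residue theorem in each variable gives
$$Z_a(Q,\mu,s)=\int_{\gamma^N}F_s(z+a)\prod_{n=1}^N\frac{e(\theta_nz_n)}{e(z_n)-1}\,dz.$$
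Insert $1=(1-\chi(\Re z_n+a_n))+\chi(\Re z_n+a_n)$ for each $n$, and expand. In a given term, let $I$ be the set of indices carrying the factor $1-\chi$.

For $n\in I$, the variable $z_n$ stays in a compact part of $\gamma$, and $z_n+a_n=x_n+w_n$ with $x_n\in[1,3]$ and $|w_n|\le2\ep$. If $I$ contains all indices, the term is entire in $s$ and locally bounded in $(a,s)$.

For $n\notin I$, only the two horizontal half-lines contribute, and on them $z_n+a_n=x_n\pm i\ep$. We use
$$\frac1{e(z)-1}=-\sum_{k\ge0}e(kz)\quad(\Im z=\ep),\qquad\frac1{e(z)-1}=\sum_{k<0}e(kz)\quad(\Im z=-\ep).$$
For each choice of signs, we obtain the integral, over the compact range of $(z_n)_{n\in I}$, of a series
$$\sum_kc_k\,Y(\theta+k,s),\qquad c_k\ll e^{-2\pi\ep|k|}.$$
Here $k$ runs through a subset of $\Z^N$, and the $c_k$ do not depend on $s$. By Proposition \ref{Y} and \eqref{dio}, this series converges normally on compact subsets of $\C^T$, uniformly in $a$ and $(z_n)_{n\in I}$. So $Z(Q)$ is entire at $\mu$.

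It remains to bound the dimension. Suppose that $\theta\in[0,1]^N$ fails \eqref{dio}. Either $\theta$ lies in $W+\Z^N$, which has dimension at most $N-1$ by Lemma \ref{gab}, or there is a rational $\eta>0$ such that $\theta$ lies in infinitely many of the sets
$$S_k=\{\theta\in[0,1]^N:\dist(\theta+k,W)\le r_k\},\qquad r_k=e^{-\eta|k|}.$$
A bounded semialgebraic set of dimension at most $N-1$ is covered by $O(r^{1-N})$ balls of radius $r\le1$. Since $W$ is a cone, $S_k$ is covered by $O((1+|k|)^{N-1}r_k^{1-N})$ balls of radius $2r_k$. The series $\sum_k(1+|k|)^{N-1}r_k^{\sigma}$ converges for every $\sigma>0$. So $\limsup S_k$ has zero Hausdorff measure in dimension $N-1+\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{roots}]
By Lemma \ref{gab}, $W$ lies in the zero set of a non-zero $D\in\Z[X_1,\dots,X_N]$. As $W$ is a cone, we may take $D$ homogeneous. If $\theta\in\Q^N$ and $D$ has no zero on $\theta+\Z^N$, then $|D(\theta+k)|\gg1$. Hence $\dist(\theta+k,W)\gg(1+|k|)^{-\deg D}$, and \eqref{dio} holds. This applies to $\theta=j/q$ whenever $q\nmid D(j)$, because $q^{\deg D}D(\theta+k)\equiv D(j)\pmod q$. Finally, $D$ has $O(q^{N-1})$ zeros modulo $q$.
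\end{proof}

\begin{prop}\label{nomero}
Assume $\HS$, and suppose that $\HD(V)$ holds for no $V$. Then $Z^\circ_0(\mu,\cdot)$ extends meromorphically to $\C$ only for a meagre set of $\mu$.
\end{prop}

\begin{proof}
Take $A=\{0\}$ and $R=\sigma_0+1$. For $k,C\in\N^*$, let $\Omega_{k,C}$ be the set of $\mu$ with the following property: there is a monic polynomial $g$ of degree $k$, with roots in $|s|\le2R$, such that $gZ_0^\circ(\mu,\cdot)$ extends holomorphically to $|s|<2R$ with modulus at most $C$. These sets are closed by Montel's theorem, and they cover the set in question.

Suppose that one of them contains a non-empty open set $U$. By Theorem \ref{t3}, $Z^\circ_0(\mu,\cdot)$ is entire for a dense set of $\mu\in U$. For such a $\mu$, apply the maximum principle on a circle of radius in $(R,2R)$ at distance at least $R/(2k+2)$ from the roots of $g$. It gives $\mu\in\Omega_{C'}$, with $C'$ independent of $\mu$. As $\Omega_{C'}$ is closed, it contains $U$. But the proof of Theorem \ref{t2} shows that $\Omega$ is empty.
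\end{proof}

\part*{Values at the points of $(-\N)^T$}

\begin{proof}[Proof of Theorem \ref{t4}]
We omit $\mu$ from the notation and extend $Z$ by linearity to complex $Q$. Let $a$ and $a+h\eb_n$ lie in $[0,1]^N$. Where all the series converge,
$$Z_{a+h\eb_n}(Q,s)-Z_a(Q,s)=\int_0^h\Big(Z_{a+u\eb_n}(\p_nQ,s)-\sum_{t=1}^Ts_tZ_{a+u\eb_n}(Q\,\p_nP_t,s+\eb_t)\Big)du.$$
By hypothesis both sides are entire, so we may put $s=0$. This gives $\p_{a_n}Z_a(Q,0)=Z_a(\p_nQ,0)$. Thus $Z_a(Q,0)$ is a polynomial in $a$, and Taylor's formula yields
$$Z_a(Q,0)=\mathcal I\big(Q(\cdot+a)\big),\qquad\text{where }\mathcal I(Q)=Z_0(Q,0).$$

Write $\unb=(1,\dots,1)$. Telescoping in each variable gives
$$\sum_{a\in\{0,1\}^N}(-\mu)^aZ_a(Q,s)=\mu^{\unb}F_s(\unb).$$
Let $\tau_n$ be translation by $\eb_n$, and let $\nabla=\prod_n(1-\mu_n\tau_n)$. At $s=0$ the last identity becomes
$$\mathcal I(\nabla Q)=\mu^{\unb}Q(\unb).$$
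Taking $Q=1$ shows that $\prod_n(1-\mu_n)\ne0$. The operator $\nabla$ is the sum of this scalar and of an operator which lowers degrees, so it is bijective on $\C[X_1,\dots,X_N]$. Hence $\mathcal I$ depends only on $\mu$, and not on $P_1,\dots,P_T$.

We may therefore compute $\mathcal I$ with the family $X_1,\dots,X_N$, which satisfies HD. For this family $Z_0(X^\alpha,s)=\prod_n\zeta_{\mu_n}(s_n-\alpha_n)$, so $\mathcal I(X^\alpha)=\prod_n\zeta_{\mu_n}(-\alpha_n)$. Returning to $P_1,\dots,P_T$, we conclude by putting $s=0$ in the identity $Z_0(Q,s-k)=Z_0(Q\prod_tP_t^{k_t},s)$.
\end{proof}

\part*{Proof of Theorem \ref{t5}}

We write $m=(m',m_N)$ and $\mu=(\mu',\mu_N)$.

\begin{lemma}\label{encode}
Let $D\in\Z[X_1,\dots,X_{N-1}]$ be non-constant, and let $k=2\deg D+1$. Put
$$P_1=(X_1+\dots+X_{N-1})^k,\qquad P_2=(X_N-P_1)^2+P_1D^2+1.$$
These polynomials satisfy \eqref{std}. For $\mu\in(\T\setminus\{1\})^N$ put
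$$\Theta(s)=\sum_{u\in\Z}\frac{\mu_N^u}{(u^2+1)^s},\qquad\Xi(s)=\sum_{\substack{m'\in\N^{*(N-1)}\\D(m')=0}}\frac{(\mu')^{m'}\mu_N^{P_1(m')}}{P_1(m')^s}.$$
Then $Z_0(1,\mu,s_1,s_2)-\Xi(s_1)\Theta(s_2)$ extends holomorphically to $\C^2$.
\end{lemma}

\begin{proof}
Condition \eqref{std} follows from $P_1P_2\ge P_1((X_N-P_1)^2+1)$. Let $f$ be the restriction of $F_s$ to $\N^{*N}$. Let $f_0$ be its restriction to the set where $m'\in\N^{*(N-1)}$, $D(m')=0$ and $m_N\in\Z$. Extend both by zero. The difference to be studied is $\sum_m\mu^m(f-f_0)(m)$.

We apply \eqref{abel} to $f-f_0$, with $V=\{\eb_1,\dots,\eb_N\}$. It suffices to show that, for $s$ in a compact set, the inner sum is $O(|m|^{C-M/2})$ with $C$ independent of $M$. By Lemma \ref{cauchy}, a line contributes at most this much if the summand equals $F_s$ on it and $P_1P_2$ has no complex zero along it within a distance $\asymp|m|^{1/2}$. Let $|m|$ be large, and write $y=m-j$ with $j\in G$.

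\step{Case 1: $m_N\ge|m|^{1/2}$.} We use the lines of direction $N$. On such a line, either $f-f_0=0$, or $f-f_0=F_s$ and $D(y')\ne0$. In the second case, the zeros of $z\mapsto P_2(y+z\eb_N)$ have modulus
$$P_2(y)^{1/2}\ge\big((y_N-P_1(y'))^2+P_1(y')\big)^{1/2}\gg|m|^{1/2}.$$

\step{Case 2: $m_N<|m|^{1/2}$.} We treat $f_0$ and $f$ separately. For $f_0$ we again use direction $N$. The zeros are at distance at least $|y_N-P_1(y')|\gg|m|$.

The contribution of $f$ vanishes unless $m\in\N^{*N}$. In that case $m_n\gg|m|$ for some $n<N$, and we use direction $n$. On each line, $f$ is either $0$ or $F_s$. For small $c>0$ and $|z|\le c|m|$, at the point $y+z\eb_n$ we have $|P_1|\asymp|m|^k$ and $P_2=P_1^2(1+o(1))$. So there is no zero in this disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $D\in\Z[X_1,\dots,X_{N-2}]$ be non-constant. Regard it as a polynomial in $N-1$ variables, and take $P=P_1P_2$ as in Lemma \ref{encode}. The series attached to $P$ is then $\Xi(s)\Theta(s)$ plus an entire function.

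If $D$ has no zero in positive integers, then $\Xi=0$, and the series is entire for every $\mu\in(\T\setminus\{1\})^N$.

Suppose that $D$ has such a zero, and take $\mu=(-1,\dots,-1)$. Since $P_1(m')\equiv m_1+\dots+m_{N-1}\pmod2$, all the numerators in $\Xi$ equal $1$. The variable $m_{N-1}$ is free, so the abscissa of convergence $\sigma$ of $\Xi$ is at least $1/k$. By Landau's theorem, $\Xi$ is singular at $\sigma$. On the other hand,
$$\Theta(s)=\frac1{\Gamma(s)}\int_0^\infty y^{s-1}e^{-y}\sum_{u\in\Z}(-1)^ue^{-yu^2}\,dy,$$
and the inner sum lies in $(0,1)$ by Jacobi's triple product. So $\Theta$ is holomorphic for $\Re s>0$, and $\Theta(\sigma)>0$. The series attached to $P$ is therefore not entire.

An algorithm for either question would thus decide whether an integer polynomial has a zero in positive integers. By Matiyasevich's theorem \cite{Ma}, no such algorithm exists.
\end{proof}

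\begin{ex}\label{pell}
In Lemma \ref{encode}, take $N=3$ and $D=X_1^2-2X_2^2-1$. The positive zeros of $D$ are given by $m_1+m_2\sqrt2=\omega^j$, with $\omega=3+2\sqrt2$ and $j\ge1$. They satisfy $m_1+m_2=c\,\omega^j(1+O(\omega^{-2j}))$ for some $c>0$. Up to a function holomorphic for $\Re s>-2/k$, we thus have $\Xi(s)=c^{-ks}\sum_jc_j\omega^{-kjs}$ with $|c_j|=1$. A power series has a singular point on its circle of convergence, so $\Xi$ has one on the line $\Re s=0$. For this pair $P_1,P_2$, the series $Z_0(1,\mu,\cdot)$ is therefore entire for no $\mu\in(\T\setminus\{1\})^3$.
\end{ex}

\end{document}
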